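\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}

\title{Exponential Mixing without Complexity Bounds\\ for Non-Monotonic Toral Maps in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study volume preserving, piecewise smooth, uniformly hyperbolic homeomorphisms of the $d$-torus, such as compositions of tent shaped shears. All such maps are shown to be mixing. Correlations decay exponentially if the unstable direction is one dimensional, if the map is symplectic and piecewise affine, or if it does not fold. No one-step expansion estimate and no bound on the complexity of the singularities is assumed. In particular, alternating shears in any dimension mix exponentially as soon as their slopes exceed 2, the value at which the orthogonal tents map loses this property.
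\end{abstract}

\section{Introduction}

How quickly a map $f$ preserving Lebesgue measure $\mu$ stirs the torus $\T^d$ is measured by
\[ C_n(\varphi,\psi)=\int(\varphi\circ f^n)\,\psi\,d\mu-\int\varphi\,d\mu\int\psi\,d\mu . \]
The map is \emph{mixing} if $C_n\to0$ for all $\varphi,\psi\in L^2$. It has \emph{exponential decay of correlations} if for each $0<\beta\le1$ there are $C>0$ and $\theta<1$ with
\begin{equation}\label{exp}
|C_n(\varphi,\psi)|\le C\theta^n\|\varphi\|_{C^\beta}\|\psi\|_{C^\beta}.
\end{equation}

For hyperbolic maps with singularities the route to (\ref{exp}) passes through a \emph{growth lemma}. Unstable manifolds are stretched by the map and cut by its singularities, and one must show that stretching wins. The general schemes \cite{You98,Che99,CZ09,DL08,BG10} assume this in some form. One form is a one-step expansion estimate. Another is a bound on the \emph{complexity}, the number of smooth components of $f^n$ meeting at a point.

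Checking such conditions is the main labour in the study of alternating shear flows. For planar tent shaped shears, Myers Hill, Sturman and Wilson obtained (\ref{exp}) on the part of the hyperbolic parameter range where a one-step estimate holds \cite{MSW22}. Elgindi, Liss and Mattingly obtained it for large amplitudes \cite{ELM}. At slope 2 the shears compose to the \emph{orthogonal tents map}, which has segments of parabolic periodic points. In \cite{MSW23} its correlations are shown to be $\mathcal O(1/n)$. That paper ends by discussing how growth conditions might be established on optimal parameter windows and for nonlinear profiles.

In the plane the complexity can often be controlled by counting. In higher dimensions there is a real obstacle. Already for $d=3$, the complexity at a fixed vertex is governed by a homeomorphism of the two-sphere, which may have positive entropy. The higher dimensional results of Chernov \cite{Che99} and Baladi and Gou\"ezel \cite{BG10} therefore keep a growth or complexity hypothesis, as does the billiards literature \cite{BT08,Sza17,DL26}. Here we remove it for three classes of maps.

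We call a $\mu$-preserving homeomorphism $f$ of $\T^d$ \emph{piecewise smooth} if the following hold.
\begin{itemize}
\item Finitely many compact \emph{pieces} cover $\T^d$. On each, $f$ agrees with a $C^2$ diffeomorphism (a \emph{branch}) defined near the piece. The derivatives of the branches at points of their pieces, the \emph{Jacobians}, have determinant $\pm1$.
\item Every point outside a set $S$ is interior to a piece. Here $S$ is a finite union of compact sets $S_i\subset\{h_i=0\}$, with $h_i$ of class $C^2$ near $S_i$.
\end{itemize}
Such a map is bi-Lipschitz. It is \emph{piecewise affine} if the branches and the $h_i$ are affine.

Fix a splitting $\R^d=E^u\oplus E^s$ with $\dim E^u=k$, and a norm on each factor. Write vectors as $(x,y)$, and set $\mathcal C^u=\{|y|\le|x|\}$ and $\mathcal C^s=\{|x|\le|y|\}$. We assume:
\begin{description}
\item[(H1)] Every Jacobian maps $\mathcal C^u\setminus\{0\}$ into the interior of $\mathcal C^u$.
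\item[(H2)] For some $c>0$ and $\Lambda>1$, every product of $n$ Jacobians along an orbit expands $\mathcal C^u$ by at least $c\Lambda^n$, and its inverse expands $\mathcal C^s$ by at least $c\Lambda^n$.
\item[(H3)] At points of $S_i$, $dh_i$ does not vanish identically on any $k$-plane in $\mathcal C^u$.
\end{description}
By compactness there is $\kappa<1$ such that Jacobians map $\mathcal C^u$ into $\{|y|\le\kappa|x|\}$ and their inverses map $\mathcal C^s$ into $\{|x|\le\kappa|y|\}$.

\begin{thm}\label{main}
Let $f$ be a piecewise smooth homeomorphism of $\T^d$ satisfying (H1--3). Then $f$ is mixing. It has exponential decay of correlations in each of the following cases.
\begin{enumerate}
\item[(a)] $k=1$.
\item[(b)] $f$ is piecewise affine and its Jacobians are symplectic.
\item[(c)] $f$ does not fold: whenever two sufficiently close points differ by $(x,y)\in\mathcal C^u$, their images differ by $(x',y')$ with $|y'|\le\kappa|x'|$ and $|x'|\ge\Lambda|x|$.
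\end{enumerate}
\end{thm}

When $d=3$, one of $f$ and $f^{-1}$ has $k=1$. So the theorem covers every three dimensional map for which (H3) holds in both time directions. Cases (a) and (b) allow the folding caused by non-monotonic profiles.

\begin{cor}\label{shears}
The following maps have exponential decay of correlations.
\begin{enumerate}
\item[(i)] For any $d\ge2$, the composition $T_d\circ\dots\circ T_1$ of the shears $T_i:u_i\mapsto u_i+\phi_i(u_{i-1})$, with indices mod $d$. Here the $\phi_i$ are continuous piecewise $C^2$ circle maps with $\inf|\phi_i'|>2$.
\item[(ii)] For any $k\ge1$, the composition of $(q,p)\mapsto(q+\nabla U_1(p),p)$ and $(q,p)\mapsto(q,p+\nabla U_2(q))$ on $\T^{2k}$. Here the $\nabla U_i$ induce continuous piecewise affine maps of $\T^k$, and every eigenvalue of their derivatives has modulus greater than $2$.
\end{enumerate}
\end{cor}

For periodic profiles these are time-one maps of time-periodic, Lipschitz, incompressible flows. The constant 2 is sharp in (i) for $d=2$, and in (ii) for every $k$. Indeed, points within $c/n$ of the middle of a periodic segment of the orthogonal tents map stay near its orbit for $n$ steps. This rules out (\ref{exp}) for that map and for products of copies of it. Smooth exponential mixers on $\T^3$ have recently been built by a special construction \cite{JZ26}. The point here is that a cone condition suffices for a whole class of maps.

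We never count components. If growth fails, magnifying the map along a typical orbit produces a stationary sequence of piecewise affine maps. Modulo the directions shared by all the singularities, a set of positive measure in an unstable plane then keeps returning close to a bounded number of points. Conservation of volume, or of the symplectic form, forbids this.

Several ingredients are borrowed. Exploiting linear dependence among singularities in place of counting them goes back to Tsujii's work on expanding piecewise linear maps \cite{Tsu01}. Our volume count is a form of Ruelle's entropy inequality for the inverse map. Fractional moments of the size of unstable manifolds come from Chernov and Zhang \cite{CZ09} and are central in \cite{MSW23}. Standard pairs are due to Chernov and Dolgopyat \cite{CD09}, and our norms are modelled on those of Demers and Liverani \cite{DL08}. The proof of mixing is a Hopf argument, in which a perimeter estimate replaces the local ergodic theorem of \cite{LW95}.

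Section \ref{lit} states the results we quote. Section \ref{hyp} checks the hypotheses for the shears and describes how unstable graphs evolve. Mixing is proved in section \ref{mix}, the growth lemma in section \ref{grow}, and exponential decay in section \ref{decay}. Section \ref{final} discusses what is left open. Throughout, $c$ and $C$ denote positive constants which may change from line to line.

\section{Some results from the literature}\label{lit}

Put $\delta(z)=\min\{1,\dist(z,S)\}$. Our maps satisfy $\mu(\delta<\varepsilon)\le C\varepsilon$, have bounded second derivatives off $S$, and have non-zero Lyapunov exponents. By Katok and Strelcyn \cite{KS86}, their stable and unstable laminations are therefore absolutely continuous. Call a set \emph{saturated} if it agrees almost everywhere with a union of stable manifolds, and also with a union of unstable manifolds. We use the following standard consequence of absolute continuity.

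\begin{thm}[\cite{KS86}]\label{ks}
Let $D$ be saturated. For $\mu\times\mu$-almost every $(z,z')$ such that the local unstable manifold of $z$ meets the local stable manifold of $z'$, we have $1_D(z)=1_D(z')$.
\end{thm}

\begin{thm}[Coud\`ene \cite{Cou07}]\label{cou}
Let $f$ be an invertible measure preserving map of a metric probability space, and let $\varphi\in L^2$. Any weak limit point of $\varphi\circ f^n$ agrees almost everywhere with a function constant on stable sets, and also with a function constant on unstable sets.
\end{thm}

We also need three facts about the perimeter $\Per(D)$ of a set $D\subset\T^d$; see \cite[Chapter 3]{AFP00}.
\begin{itemize}
\item If the mollifications of $1_D$ have gradients of $L^1$ norm at most $C$, then $\Per(D)\le C$.
\item A finite perimeter equals the $(d-1)$-dimensional Hausdorff measure of the \emph{essential boundary}, the set of points where $D$ has neither density $0$ nor density $1$. This set is then rectifiable.
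\item If $\Per(D)=0$, then $\mu(D)\in\{0,1\}$.
\end{itemize}

\section{Hyperbolicity}\label{hyp}

\subsection{Shears}

\begin{proof}[Proof of Corollary \ref{shears}, given Theorem \ref{main}]
Let $\sigma>2$ bound the slopes, or the eigenvalues, from below in modulus.

In (i) the successively updated components of a tangent vector obey $a_{j+1}=a_{j+1-d}+s_ja_j$ with $|s_j|\ge\sigma$. Let $E^u$ be the last coordinate axis, and give the span $E^s$ of the other axes the maximum norm. Put $M_j=\max\{|a_{j-1}|,\dots,|a_{j-d+1}|\}$. If $|a_j|\ge M_j$ then $|a_{j+1}|\ge(\sigma-1)|a_j|$. This gives (H1) and the expansion of $\mathcal C^u$.

If the final vector lies in $\mathcal C^s$, then $|a_j|\le M_j$ at every step, so $M_j$ is non-increasing. Also $\sigma|a_j|\le|a_{j+1}|+|a_{j+1-d}|\le2M_j$. Hence $M_j$ shrinks by the factor $2/\sigma$ every $d-1$ steps, which gives (H2). The singularities are level sets of the updated coordinates, and $a_j\ne0$ for $j\ge0$ on $\mathcal C^u\setminus\{0\}$. So (H3) holds and case (a) applies.

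In (ii) a tangent vector $(a,b)$ maps to $(a',b')$, where $a'=a+B_1b$, $b'=b+B_2a'$ and $\|B_i^{-1}\|\le1/\sigma$. Take $E^u$ to be the $p$-space. If $|a|\le|b|$ then $|b'|\ge(\sigma-1)|a'|\ge(\sigma-1)^2|b|$. The inverse behaves in the same way on $\{|b'|\le|a'|\}$. On a $k$-plane in $\mathcal C^u$, both $b$ and $a'$ range over all of $\R^k$. This gives (H3), and case (b) applies.
\end{proof}

\subsection{Unstable graphs}

Our hypotheses survive small changes of the splitting, so we may take $E^u$ and $E^s$ rational. Then $\mathbb Z^d$ projects along $E^s$ to a lattice in $E^u$. A \emph{cube} is a parallelepiped of diameter at most $1$ from the dyadic subdivision of this lattice. Its \emph{size} is its diameter. We lift $f$ to $\R^d$ when convenient.

A \emph{front} over a cube $Q$ is the graph of a map $p:Q\to E^s$ with $\|Dp\|\le1$ and $\Lip(Dp)\le L$. A \emph{standard pair} $\nu$ is a probability measure on a front, whose density in $x$ has an $L$-Lipschitz logarithm. The constant $L$ is fixed in Lemma \ref{cells}.

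Fix $1<\lambda<\Lambda$. For a point $z=(x,p(x))$ with orbit $z_j$, define
\begin{equation}\label{radius}
r_0(z)=\dist(x,\partial Q),\qquad r_{j+1}(z)=\min\{\lambda r_j(z),\,\delta(z_j)\}.
\end{equation}

\begin{lemma}\label{crude}
For any value of $L$, a standard pair of size $r$ satisfies $\nu(r_0<\varepsilon r)+\nu(\delta<\varepsilon r)\le C\varepsilon$. The same bound holds for the set of points in a fixed neighbourhood of $S_i$ with $|h_i|<\varepsilon r$.
\end{lemma}

\begin{proof}
The bound on $r_0$ is clear. By (H3), the gradient of $h_i$ along the front is bounded below near $S_i$, and it is Lipschitz. So a bounded number of subcubes cover the relevant part of $Q$, on each of which some fixed directional derivative of $h_i$ is bounded below. Fubini's theorem finishes the proof.
\end{proof}

A \emph{lifted cube} is a part of a front which avoids $S$ for $n$ steps and is mapped by $f^n$ diffeomorphically onto a graph over a cube. Its size is the size of that cube. For given $n$, two lifted cubes are nested or have disjoint interiors.

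\begin{lemma}\label{cells}
There are $L$, $n_0$ and $C$ with the following property. For every standard pair and every $n$, the front is partitioned mod $0$ into lifted cubes, called \emph{cells}. The size of a cell lies in $[r_n/C,r_n]$ at each of its points. The normalised images of the cells are standard pairs with constant $CL$, and with constant $L$ if $n\ge n_0$.
\end{lemma}

\begin{proof}
By transversality, $r_n>0$ almost everywhere. Consider a curve in the front issuing from such a point $z$, whose $n$th image projects to a segment of length at most $c_0r_n(z)$ in $E^u$. By (H2) its $j$th image has length at most $Cc_0\Lambda^{j-n}r_n(z)$. Now $r_n\le\lambda^nr_0$, and $r_n\le\lambda^{n-j}\delta(z_j)$ for $j<n$. For small $c_0$ this length is therefore below $\delta(z_j)/10$, and for $j=0$ it is also below $r_0/10$.

So radial segments lift to their full length. A neighbourhood of $z$ is mapped onto a graph over a ball of radius $c_0r_n(z)$, and $r_n$ varies on it by less than a factor of two. The cells are the maximal lifted cubes whose size is at most $c_0/4$ times the infimum of $r_n$ over them.

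A product of $m$ Jacobians contracts differences of slopes by $C\Lambda^{-2m}$. The map from the $n$th graph back to the $j$th has Lipschitz constant $C\Lambda^{j-n}$. Summing over the intermediate steps, the slope and the log-density on the $n$th graph have Lipschitz constants at most $C+C\Lambda^{-n/2}L$, with $C$ independent of $L$. Now choose $L$ and then $n_0$ large.
\end{proof}

Applying Lemma \ref{crude} to each cell at time $j$ gives
\begin{equation}\label{drop}
\nu(r_{j+1}<\varepsilon r_j)\le C\varepsilon,\qquad 0<\varepsilon<1,
\end{equation}
uniformly in $j$ and $\nu$.

\section{The mixing property}\label{mix}

\begin{prop}\label{mixing}
A piecewise smooth homeomorphism satisfying (H1--3) is mixing.
\end{prop}

\begin{proof}
Put $r^u(z)=\inf_{j\ge1}\lambda^j\delta(f^{-j}z)$. Apply the lifting argument of Lemma \ref{cells} to the plane $f^{-n}z+E^u$ and let $n\to\infty$. This gives a local unstable manifold through $z$. It is a graph of slope at most $\kappa$ over a ball of radius $c\,r^u(z)$. By invariance of $\mu$,
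\[ \mu(r^u<\varepsilon)\le\sum_{j\ge1}C\lambda^{-j}\varepsilon\le C\varepsilon . \]
The same holds for stable manifolds, with a radius $r^s$.

Since $\kappa<1$, there is a constant $K$ with the following property. If $|z-z'|<\varepsilon$ and $r^u(z),r^s(z')\ge K\varepsilon$, then the unstable manifold of $z$ meets the stable manifold of $z'$. For a saturated set $D$, Theorem \ref{ks} now gives
\[ \iint_{|z-z'|<\varepsilon}|1_D(z)-1_D(z')|\,dz\,dz'\le C\varepsilon^{d+1}. \]
This bounds the gradients of the mollifications of $1_D$ in $L^1$. So $\Per(D)\le C$, with $C$ independent of $D$. Every image $f^nD$ is also saturated and obeys the same bound.

Bi-Lipschitz homeomorphisms preserve essential boundaries. The essential boundary of $D$ is covered by finitely many sets, on each of which $f^n$ and $f^{-n}$ agree with compositions of branches or their inverses. At a point with unit conormal $\ell$, let $B_+$ be the corresponding product of $n$ Jacobians from time $0$ to time $n$. Let $B_-$ be the product from time $-n$ to time $0$. The determinants are $\pm1$, so the area formula gives
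\[ \Per(f^nD)+\Per(f^{-n}D)=\int\big(|\ell\circ B_+^{-1}|+|\ell\circ B_-|\big), \]
the integral being over the essential boundary of $D$.

The planes $B_-E^u$ and $B_+^{-1}E^s$ are uniformly transverse. One of them therefore contains a unit vector on which $|\ell|\ge c$. By (H2) the integrand is at least $c\Lambda^n$. Letting $n\to\infty$ shows that $\Per(D)=0$, so $D$ is null or conull.

By Theorem \ref{cou}, the superlevel sets of any weak limit point of $\varphi\circ f^n$ are saturated. Every such limit is thus constant, which is mixing.
\end{proof}

\section{Growth lemma}\label{grow}

From now on we assume one of (a), (b), (c).

\begin{prop}\label{growth}
There are $s,\theta\in(0,1)$ and $C$ such that every standard pair of size $r$ satisfies
\[ \int r_n^{-s}\,d\nu\le C(\theta^nr^{-s}+1)\qquad\text{for all }n\ge0. \]
\end{prop}

We deduce this from a statement about logarithmic averages.

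\begin{lemma}\label{drift}
For every $M$ there are $N\ge n_0$ and $r_*>0$ such that every standard pair of size $r\le r_*$ satisfies $\int\log(r_N/r)\,d\nu\ge M$.
\end{lemma}

The next three subsections prove Lemma \ref{drift} by contradiction.

\subsection{The limiting sequence of maps}

Suppose the lemma fails for some $M$. For each $N\ge n_0$ choose a standard pair of size $r\le\lambda^{-N}/N$ with $\int\log(r_N/r)\,d\nu<M$. Then $r_j\le1/N$ for all $j\le N$.

Draw $z$ from this pair and a time $t$ uniformly from $\{0,\dots,N-1\}$. Relabel times so that $t$ becomes $0$. For each $j$ record:
\begin{itemize}
\item the tangent plane $P_j$ of the image front at $z_j$, and the ratio $r_{j+1}/r_j$;
\item the magnified map $w\mapsto(f(z_j+r_jw)-f(z_j))/r_j$;
\item the numbers $\dist(z_j,S_i)/r_j\in[0,\infty]$ and, when $z_j$ is near $S_i$, the affine functions $w\mapsto h_i(z_j)/r_j+dh_i(z_j)w$.
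\end{itemize}
By (\ref{drop}), $\log(r_{j+1}/r_j)$ has uniform exponential tails. The other data range in compact spaces, once we allow infinite distances. So a subsequence converges in law to a stationary process indexed by $j\in\mathbb Z$. By Skorokhod's theorem we may take the convergence to be almost sure.

Measure all lengths in the limit in the unit $r_0=1$. We obtain numbers $r_j>0$, bi-Lipschitz homeomorphisms $g_j$ of $\R^d$ fixing $0$, and finite sets $\cH_j$ of affine hyperplanes. The hyperplanes come from those $S_i$ which remain at finite distance, so their number is bounded. Stationarity now means invariance in law under shifting time and resetting the unit of length. The limit has the following properties.
\begin{description}
\item[(L1)] $g_j$ is affine on each chamber cut out by $\cH_j$. Its linear parts have determinant $\pm1$ and satisfy (H1--2) along orbits. In case (b) they are symplectic. In case (c) the no-fold condition holds for all pairs of points. No hyperplane of $\cH_j$ is parallel to a $k$-plane in $\mathcal C^u$.
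\item[(L2)] The origin lies on no hyperplane, and $\dist(0,\bigcup\cH_j)\ge r_je^{-o(j)}$ as $j\to\infty$. If $\cH_j$ is empty then $r_{j+1}=\lambda r_j$.
\item[(L3)] $r_j=e^{-\gamma j+o(j)}$ for a shift invariant random number $\gamma$, and $\gamma\ge0$ with positive probability.
\end{description}
Property (L1) holds because $f$ has bounded second derivatives off $S$. The distance bound in (L2) follows from Lemmas \ref{crude} and \ref{cells} and the Borel--Cantelli lemma. For (L3), note that the mean of $\log(r_1/r_0)$ before the limit is at most $(M+C)/N$. So it is non-positive in the limit, and the ergodic theorem applies.

We also need to know that the origin is a typical point of $P_0$. For $w\in\R^d$ write $w_j=g_{j-1}\circ\dots\circ g_0(w)$.
\begin{description}
\item[(L4)] Consider a property of $(g_j,\cH_j)_{j\ge0}$ which is unchanged by rescaling and has positive probability. Then, with positive probability, it holds for the sequence recentred along the orbit $w_j$ for a set of $w\in P_0$ of positive $k$-volume.
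\end{description}
To see this, draw a second point $z'$ from the same cell as $z$ at time $t$, conditionally independently. Its data have the same law as those of $z$. Pass to a joint limit. The data of $z'$ become those of $z$ recentred along the orbit of a random $w\in P_0$, up to a bounded rescaling. By Lemma \ref{cells}, the law of $w$ given the data of $z$ has bounded density. This proves (L4).

\subsection{Directions shared by the singularities}

Put $A_j=Dg_j(0)$, so that $A_jP_j=P_{j+1}$. Let $E_j\subset\mathcal C^s$ be the stable subspace of the sequence $(A_l)_{l\ge j}$. The splitting $\R^d=P_j\oplus E_j$ is uniformly transverse.

Any stationary family of subspaces with $A_jU_j=U_{j+1}$ \emph{splits}, that is,
\begin{equation}\label{split}
U_j=(U_j\cap P_j)\oplus(U_j\cap E_j).
\end{equation}
Indeed, the images of a complement of $U_0\cap E_0$ in $U_0$ approach $P_j$. So the distance from $U_j$ to the set of split subspaces tends to $0$. Being stationary, it vanishes.

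Let $V_j$ be the space of vectors $v$ such that $A_{l-1}\cdots A_jv$ is parallel to every hyperplane of $\cH_l$, for every $l\ge j$. Then $A_jV_j\subset V_{j+1}$. The dimension of $V_j$ is non-decreasing and stationary, so $A_jV_j=V_{j+1}$, and $V_j$ splits.

Since $g_j$ is continuous, its linear parts on adjacent chambers agree on their common wall. Hence
\begin{equation}\label{equi}
g_j(w+v)=g_j(w)+A_jv\qquad(w\in\R^d,\ v\in V_j).
\end{equation}
In particular, every orbit avoiding the hyperplanes defines the same spaces $V_j$. By (L1), if $V_0\ne\R^d$ then $P_0\not\subset V_0$.

For $K\in\mathbb N$ define a list $\cL_j(K)$ as follows. Choose chambers at times $j,\dots,j+K-1$, and hence affine maps. Choose some hyperplanes from $\cH_j,\dots,\cH_{j+K}$, pull them back to time $j$ by these affine maps, and intersect them. Keep the result if it is a translate of $V_j$. The list has at most $C(K)$ members, and it does not depend on which orbit is taken as the origin.

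We call $w$ \emph{trapped with exponent} $\gamma\ge0$ if:
\begin{description}
\item[(T1)] $w_j\notin\bigcup\cH_j$ for all $j\ge0$, and $\dist(w_j,\bigcup\cH_j)\ge e^{-\gamma j-o(j)}$;
\item[(T2)] for some $K$, $\dist(w_j,\bigcup\cL_j(K))\le e^{-\gamma j+o(j)}$ along a set of $j$ of positive lower density;
\item[(T3)] $V_0\ne\R^d$; moreover $\gamma>0$ if $f$ is piecewise affine or if $V_0=0$.
\end{description}

\begin{lemma}\label{trapped}
On the event $\gamma\ge0$ of (L3), the origin is almost surely trapped with exponent $\gamma$.
\end{lemma}

\begin{proof}
Condition (T1) follows from (L2) and (L3).

Finitely many independent linear conditions define $V_j$. The corresponding affine hyperplanes meet in a member of $\cL_j(K)$ for some $K$. So the stationary event $\dist(0,\bigcup\cL_j(K))\le Kr_j$ has probability tending to $1$ as $K\to\infty$. The ergodic theorem gives (T2).

If all $\cH_j$ with $j\ge0$ were empty, we would have $\gamma=-\log\lambda<0$. So $V_0\ne\R^d$.

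Now suppose that $f$ is piecewise affine or that $V_0=0$. We claim that the pullbacks of all the hyperplanes in $\cH_l$, $l\ge0$, by the linear maps $A_{l-1}\cdots A_0$ have a common point. Take finitely many of them, including enough to define $V_0$. Each is the limit of the linearisation of an equation $h_i\circ F=0$, where $F$ is a composition of $l$ branches. Along a subsequence these equations do not depend on $N$. At the chosen point $z_0$ they are all satisfied up to $\mathcal O(r_0)$, and $r_0\to0$.

In the affine case, an inconsistent affine system has residual bounded away from zero. So our system is consistent, and so is its magnified limit.

If $V_0=0$, then $d$ of the equations have uniformly independent differentials at $z_0$. They have a solution $z^*$ within $\mathcal O(r_0)$ of $z_0$. Uniformly non-degenerate solutions are uniformly separated, so $z^*$ belongs to a fixed finite set. The remaining functions $h_i\circ F$ are $\mathcal O(r_0)$ at $z^*$ and take finitely many values there. They therefore vanish for large $N$. A limit of $(z^*-z_0)/r_0$ is then a common point.

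In both cases the common points of the finite family form one translate of $V_0$. Enlarging the family does not change this translate, which proves the claim.

The common points define a vector $a_0\in\R^d/V_0$. It is non-zero because the origin lies on no hyperplane. The same construction at time $j$ gives $a_j=A_{j-1}\cdots A_0a_0$, and $|a_j|/r_j$ is stationary. If $\gamma=0$, recurrence gives $|a_j|=e^{o(j)}$ along a sequence of times. But by (\ref{split}) and (H2), $|a_j|$ either grows or decays exponentially. Hence $\gamma>0$.
\end{proof}

\subsection{Trapped points have measure zero}

\begin{lemma}\label{null}
Almost surely, the trapped points of $P_0$ have zero $k$-volume.
\end{lemma}

Together with (L3), (L4) and Lemma \ref{trapped}, this is the contradiction which proves Lemma \ref{drift}.

\begin{proof}
Fix a realisation and suppose the contrary. Constants may now depend on the realisation. Choose $\gamma$, subject to (T3), such that for every $\varepsilon>0$ the points trapped with an exponent within $\varepsilon$ of $\gamma$ have positive volume.

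Fix a small $\varepsilon$. We can find $K$ and a bounded set $D\subset P_0$ of positive volume, on which (T2) holds with this $K$ and
\begin{equation}\label{away}
\dist(w_j,{\textstyle\bigcup}\cH_j)\ge ce^{-(\gamma+2\varepsilon)j}\qquad(j\ge0).
\end{equation}
Put
\[ D_n=\{w\in D:\dist(w_n,{\textstyle\bigcup}\cL_n(K))\le e^{-(\gamma-2\varepsilon)n}\}. \]
By Fatou's lemma, $|D_n|\ge c$ for all $n$ in a set $\mathcal N$ of positive lower density.

\emph{Case (c).} Suppose that $w,w'\in D_n$ have images near the same member of the list. Then
\[ w_n-w_n'=v^u+v^s+\mathcal O(e^{2\varepsilon n}),\qquad v^u\in V_n\cap P_n,\quad v^s\in V_n\cap E_n. \]
By (\ref{equi}), translating $w'$ along $V_0\cap P_0$ removes $v^u$. The new difference lies in $\{|y|\le\kappa|x|\}$, because the maps do not fold. As $v^s\in\mathcal C^s$, that difference is $\mathcal O(e^{2\varepsilon n})$.

So $w-w'$ lies within $Ce^{2\varepsilon n}\Lambda^{-n}$ of the proper subspace $V_0\cap P_0$ of $P_0$. The list has bounded length, so $|D_n|\to0$. This is a contradiction.

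\emph{Cases (a) and (b): an invariant volume.} In case (a) put $Y_j=\R^d$. In case (b) put $Y_j=V_j+V_j^\omega$, where $V_j^\omega$ is the symplectic orthogonal of $V_j$.

By (\ref{equi}), every linear part of $g_j$ maps $V_j$ onto $V_{j+1}$, and hence $Y_j$ onto $Y_{j+1}$. Two symplectic maps which agree on a linear hyperplane $H$ differ by a transvection along $H^\omega$. If $H\supset V_j$ then $H^\omega\subset V_j^\omega$. So all linear parts of $g_j$ agree modulo $Y_{j+1}$. By continuity, $g_j$ induces a linear map $\R^d/Y_j\to\R^d/Y_{j+1}$. It also induces a piecewise affine homeomorphism $Z_j\to Z_{j+1}$, where $Z_j=Y_j/V_j$.

Give $Z_j$ the Euclidean quotient volume. The induced map $Z_0\to Z_n$ multiplies volume by a factor $J_n$ which does not depend on the chambers visited.
\begin{itemize}
\item In case (a), $P_0$ is a line not contained in $V_0$, so $V_j\subset E_j$ by (\ref{split}). The full determinant is $\pm1$, so $J_n\ge c\Lambda^{n\dim V_0}$.
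\item In case (b), $Z_j\cong V_j^\omega/(V_j\cap V_j^\omega)$ is a symplectic space, and its Liouville volume is preserved. The ratio of Liouville to Euclidean volume is stationary. So $J_n\ge c$ outside a set of $n$ of arbitrarily small density, which we remove from $\mathcal N$.
\end{itemize}

Next, $P_0\subset Y_0$. Otherwise, since $Y_j$ splits, the linear map induced on the quotients by $Y_j$ expands the non-zero image of $P_0$ by $c\Lambda^n$. The image of $D_n$ in $\R^d/Y_n$ lies within $e^{2\varepsilon n}$ of $C(K)$ points. Again this would force $|D_n|\to0$.

Consequently $\dim Z_j=m_u+m_s$, where
\[ m_u=\dim P_0/(P_0\cap V_0)\ge1,\qquad m_s=\dim (E_0\cap Y_0)/(E_0\cap V_0). \]

\emph{Cases (a) and (b): counting volume.} Take a large $n\in\mathcal N$. The image of $D_n$ in $Z_0$ has $m_u$-volume at least $c$. Divide it according to the sequence of chambers visited at times $0,\dots,n-1$.

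Consider one such sequence, with linear part $B$. The plane $B^{-1}E_n$ is uniformly transverse to $P_0$, and it contains $V_0\cap E_0$ by (\ref{equi}). Thicken the corresponding part of the image of $D_n$ by a ball of radius
\[ \tau=e^{-(\gamma+3\varepsilon)n} \]
in the image of $B^{-1}(E_n\cap Y_n)$ in $Z_0$. That image has dimension $m_s$. The space $V_0$ splits along $P_0\oplus B^{-1}E_n$, so the two directions remain uniformly transverse in $Z_0$.

Each displacement is represented by a vector of $B^{-1}E_n$ of length at most $C\tau$. By (H2) its images up to time $n$ also have length at most $C\tau$. By (\ref{away}), the displaced points visit the same chambers as the original ones. So the thickened sets belonging to different sequences are disjoint, and their total volume is at least $c\tau^{m_s}$.

At time $n$ they all lie within $Ce^{-(\gamma-2\varepsilon)n}$ of one of the $C(K)$ points of $\R^d/V_n$ given by the list. Therefore
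\[ J_n\,e^{-(\gamma+3\varepsilon)nm_s}\le Ce^{-(\gamma-2\varepsilon)n(m_u+m_s)},\qquad\text{and so}\qquad J_n\,e^{\gamma nm_u}\le Ce^{5d\varepsilon n}. \]
This holds for infinitely many $n$, and $\varepsilon$ is arbitrary. Hence $\gamma=0$, and in case (a) also $V_0=0$. In both cases this contradicts (T3).
\end{proof}

\subsection{Establishing the growth lemma}

\begin{proof}[Proof of Proposition \ref{growth}]
Let $r'$ be the size of the cell containing $z$ at time $N$, and put $X=\log(r'/r)$. By Lemmas \ref{cells} and \ref{drift} we can choose $N$ and $r_*$ so that $\int X\,d\nu\ge2$ whenever $r\le r_*$.

The variable $X$ is bounded above. By Lemma \ref{crude}, (\ref{drop}) and H\"older's inequality, $-X$ has an exponential moment which is bounded uniformly over standard pairs. So for small $s>0$ we have
\[ \int e^{-sX}d\nu\le1-2s+Cs^2\le1-s\qquad(r\le r_*). \]
Including the pairs with $r>r_*$, we get $\int (r')^{-s}d\nu\le(1-s)r^{-s}+C$ for every standard pair.

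The images of the cells are standard pairs, so we may restart from them every $N$ steps. The size $r^{(i)}$ after $i$ rounds satisfies
\[ \int (r^{(i)})^{-s}d\nu\le(1-s)^ir^{-s}+C. \]
The recursion (\ref{radius}) is monotone, and cells have size at most $r_N$. So the restarted radii never exceed the original ones. Fewer than $N$ further steps change the moment by a bounded factor, again by (\ref{drop}), which proves the proposition.
\end{proof}

By Jensen's inequality, for $0<t\le s$ we also have
\begin{equation}\label{jensen}
\int r_n^{-t}\,d\nu\le C(\theta^{nt/s}r^{-t}+1).
\end{equation}

\section{Decay of correlations}\label{decay}

For a bounded Borel function $\varphi$ and a front $W$, let $\langle\varphi\rangle_W$ be the average of $\varphi$ over $W$, taken uniformly in $x$. Put $\alpha=s/16$ and
\[ N_t(\varphi)=\sup_Wr^t|\langle\varphi\rangle_W|,\qquad
[\varphi]=\sup r^{s/2}\Delta^{-\alpha}|\langle\varphi\rangle_{W_0}-\langle\varphi\rangle_{W_1}|,\qquad
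\|\varphi\|=N_{s/4}(\varphi)+[\varphi]. \]
Here $r$ is the size of the underlying cube. The second supremum runs over pairs of fronts on the same cube, and over all $\Delta>0$ with $\sup|p_0-p_1|\le\Delta$. Lipschitz functions have finite norm.

\subsection{Estimates on the norms}

\begin{lemma}\label{density}
Let $0<t<1$, and let $F$ be bounded on a cube $Q$ of size $r$. Suppose its average over each subcube of size $r'$ is at most $A(r')^{-t}$ in modulus. Then for Lipschitz $\rho$,
\[ \Big|\frac1{|Q|}\int_QF\rho\Big|\le CAr^{-t}\|\rho\|_\infty^{1-t}\big(\|\rho\|_\infty+r\Lip\rho\big)^t . \]
\end{lemma}

\begin{proof}
Write $\rho$ as its mean plus the differences of its successive dyadic averages. The $i$th difference is constant on subcubes of size $2^{-i}r$. It is bounded by $C\min\{\|\rho\|_\infty,2^{-i}r\Lip\rho\}$. Multiply by $A2^{it}r^{-t}$ and sum over $i$.
\end{proof}

Apply Lemma \ref{density} to the image of each cell, and use (\ref{jensen}). For $n\ge n_0$ and $0<t\le s$ this gives
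\begin{equation}\label{weak}
|\langle\varphi\circ f^n\rangle_W|\le CN_t(\varphi)(\theta^{nt/s}r^{-t}+1),\qquad\text{and so}\qquad N_t(\varphi\circ f^n)\le CN_t(\varphi).
\end{equation}

\begin{lemma}\label{holder}
For $n\ge n_0$ we have $[\varphi\circ f^n]\le C\Lambda^{-\alpha n}[\varphi]+C_nN_{s/4}(\varphi)$, where the first constant does not depend on $n$.
\end{lemma}

\begin{proof}
Take fronts $W_0,W_1$ over a cube of size $r$, at distance at most $\Delta$. If $\Delta\ge r^4$, or if $\Delta$ exceeds a small constant depending on $n$, the required bound follows from (\ref{weak}). Assume otherwise, and put $\varepsilon=\sqrt\Delta$.

\emph{Matching points.} Interpolate between the fronts by $p_u=(1-u)p_0+up_1$. Given $z\in W_0$ with $r_n(z)\ge\varepsilon$, move it through these fronts so that the $x$-coordinate of its $n$th image stays fixed.

The velocity lies in $E^s$ at time $n$. So at time $0$ it has the form $(\dot x,\,Dp_u\dot x+p_1-p_0)$ and lies in $\{|x|\le\kappa|y|\}$. Its length is therefore at most $C\Delta$, and at time $j$ it is at most $C\Lambda^{-j}\Delta$. Since $r_0(z)$ and the $\delta(z_j)$ are at least $\lambda^{-n}\varepsilon\gg\Delta$, the motion continues up to $u=1$.

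It ends at a point $\Psi(z)\in W_1$, where $r_n$ is within a factor of two of $r_n(z)$. The same construction starting from $W_1$ inverts $\Psi$. The $n$th images of $z$ and $\Psi(z)$ lie over the same $x$, at distance at most $C\Lambda^{-n}\Delta$.

The slopes are $L$-Lipschitz, so interpolation gives $\|Dp_0-Dp_1\|\le C(\Delta/r+\sqrt\Delta)\le C\sqrt\Delta$. Hence the two image densities have ratio $1+\mathcal O_n(\sqrt\Delta)$ at matched points.

\emph{Matched cells.} Call a cell of $W_0$ matched if $r_n\ge\varepsilon$ throughout it. The map $\Psi$ sends the matched cells to disjoint lifted cubes of $W_1$, whose images lie over the same cubes.

On each such pair apply Lemma \ref{density} twice: to the difference of $\varphi$ between the two image fronts, and to the difference of the densities. Summing and using (\ref{jensen}), the matched cells contribute at most
\[ C(\Lambda^{-n}\Delta)^\alpha r^{-s/2}[\varphi]+C_n\Delta^{3/8}r^{-s/4}N_{s/4}(\varphi) \]
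to $|\langle\varphi\circ f^n\rangle_{W_0}-\langle\varphi\circ f^n\rangle_{W_1}|$.

\emph{The remainder.} All remaining points of either front have $r_n\le C\varepsilon$. They form a union of lifted cubes of size comparable to $r_n$. For $W_0$ these are the unmatched cells. For $W_1$, take the cells containing a remaining point and subdivide them, a bounded number of times, until they are no larger than any matched cell. Each part is then contained in a matched lifted cube or is disjoint from all of them.

By Lemma \ref{density} and Proposition \ref{growth}, the remainder of each front contributes at most
\[ CN_{s/4}(\varphi)\int_{r_n\le C\varepsilon}r_n^{-s/4}\,d\nu\le CN_{s/4}(\varphi)\,\Delta^{3s/8}r^{-s}, \]
where $\nu$ is the uniform measure on that front. Multiply these contributions by $r^{s/2}\Delta^{-\alpha}$ and use $\Delta<r^4$.
\end{proof}

Fix $n_1\ge n_0$ with $C\Lambda^{-\alpha n_1}\le1/2$. Iterating Lemma \ref{holder} in blocks of length $n_1$, and using (\ref{weak}), gives
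\begin{equation}\label{bounded}
\|\varphi\circ f^n\|\le C\|\varphi\|\qquad(n\ge n_1).
\end{equation}

\subsection{Proof of Theorem \ref{main}}

Let $\mathcal B$ be the set of bounded Borel functions with $\|\varphi\|\le1$ and $\int\varphi\,d\mu=0$.

\begin{lemma}\label{uniform}
$\sup_{\varphi\in\mathcal B}N_{s/4}(\varphi\circ f^n)\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Fix $\varphi\in\mathcal B$ and a front $W$. Average the translates of $W$ by vectors of $E^s$ of length at most $\Delta$. This gives a measure with bounded density, against which $\varphi\circ f^n$ has integral tending to $0$ by Proposition \ref{mixing}. By (\ref{bounded}), that integral differs from $\langle\varphi\circ f^n\rangle_W$ by at most $C\Delta^\alpha r^{-s/2}$. Hence $\langle\varphi\circ f^n\rangle_W\to0$.

Fix $\eta>0$. Modulo $\mathbb Z^d$, the fronts of size at least $\eta$ lie over finitely many cubes and are totally bounded in the uniform distance. By (\ref{bounded}) the convergence is uniform over them. Smaller fronts contribute at most $C\eta^{s/4}$ to $N_{s/2}$. So $N_{s/2}(\varphi\circ f^n)\to0$.

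The same two observations and the Arzel\`a--Ascoli theorem show that $\mathcal B$ is totally bounded for the seminorm $N_{s/2}$. By (\ref{weak}), the convergence $N_{s/2}(\varphi\circ f^n)\to0$ is therefore uniform on $\mathcal B$. Finally, (\ref{weak}) gives
\[ N_{s/4}(\varphi\circ f^n)\le C(\theta^{n/4}+\eta^{s/4})+\eta^{-s/4}N_{s/2}(\varphi\circ f^n). \]
Let $n\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Mixing is Proposition \ref{mixing}. For $\varphi\in\mathcal B$ and $m,n\ge n_1$, Lemma \ref{holder}, (\ref{weak}) and (\ref{bounded}) give
\[ \|\varphi\circ f^{n+m}\|\le C\Lambda^{-\alpha m}+C_mN_{s/4}(\varphi\circ f^n). \]
Choose $m$ large, and then $n$ large using Lemma \ref{uniform}, so that the right side is at most $1/2$. Iterating, $\|\varphi\circ f^n\|$ decays exponentially, uniformly over $\varphi\in\mathcal B$.

A fundamental domain for $\mathbb Z^d$ is the product of finitely many cubes with a bounded subset of $E^s$. It is thus foliated by flat fronts. For Lipschitz $\varphi$ of mean zero and Lipschitz $\psi$, Lemma \ref{density} gives
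\[ |C_n(\varphi,\psi)|\le C\|\psi\|_{\rm Lip}\,N_{s/4}(\varphi\circ f^n). \]
This proves (\ref{exp}) for Lipschitz observables. Mollifying at an exponentially small scale extends it to every H\"older exponent.
\end{proof}

\section{Final remarks}\label{final}

Hypotheses (a), (b) and (c) are used only in Lemma \ref{null}. For a general volume preserving map that folds, the shared directions $V_j$ may expand. Volume then contracts transversally to them, and our count gives no contradiction. We have not proved exponential decay for non-symplectic folding maps with $2\le k\le d-2$, although Proposition \ref{mixing} shows that they are mixing.

For nonlinear symplectic maps the count does show that $\gamma=0$. We could not exclude this last possibility when $V_j\ne0$, because the magnified singularities need not then share a point. This is why case (b) is restricted to piecewise affine maps. Smooth singularities can cause real pathologies in other settings, as Tsujii's examples for discontinuous expanding maps show \cite{Tsu00}.

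The proof is by compactness and gives no explicit rate. The orthogonal tents map suggests that the rate degenerates as the slopes in Corollary \ref{shears} decrease to 2. The borderline maps themselves lie outside Theorem \ref{main}. It would be interesting to find the analogue of the $\mathcal O(1/n)$ law of \cite{MSW23} in higher dimensions, where the parabolic sets can have several different codimensions. Smooth non-monotonic profiles also lie outside the theorem, since their slopes pass through zero and no invariant cone of the kind used here exists.

\begin{thebibliography}{MSW23}
\bibitem[AFP00]{AFP00} L. Ambrosio, N. Fusco, D. Pallara. \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.
\bibitem[BG10]{BG10} V. Baladi, S. Gou\"ezel. Banach spaces for piecewise cone-hyperbolic maps. \emph{J. Mod. Dyn.} 4 (2010).
\bibitem[BT08]{BT08} P. B\'alint, I. P. T\'oth. Exponential decay of correlations in multi-dimensional dispersing billiards. \emph{Ann. Henri Poincar\'e} 9 (2008).
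\bibitem[Che99]{Che99} N. Chernov. Statistical properties of piecewise smooth hyperbolic systems in high dimensions. \emph{Discrete Contin. Dyn. Syst.} 5 (1999).
\bibitem[CD09]{CD09} N. Chernov, D. Dolgopyat. Brownian Brownian motion I. \emph{Mem. Amer. Math. Soc.} 198 (2009).
\bibitem[CZ09]{CZ09} N. Chernov, H.-K. Zhang. On statistical properties of hyperbolic systems with singularities. \emph{J. Stat. Phys.} 136 (2009).
\bibitem[Cou07]{Cou07} Y. Coud\`ene. On invariant distributions and mixing. \emph{Ergodic Theory Dynam. Systems} 27 (2007).
\bibitem[DL08]{DL08} M. Demers, C. Liverani. Stability of statistical properties in two-dimensional piecewise hyperbolic maps. \emph{Trans. Amer. Math. Soc.} 360 (2008).
\bibitem[DL26]{DL26} M. Demers, C. Liverani. Recent progress in the application of transfer operators to dispersing billiards. arXiv:2606.10155.
\bibitem[ELM23]{ELM} T. Elgindi, K. Liss, J. Mattingly. Optimal enhanced dissipation and mixing for a time-periodic, Lipschitz velocity field on $\T^2$. arXiv:2304.05374.
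\bibitem[JZ26]{JZ26} N. Jiang, W. Zhang. A smooth autonomous flow with exponential mixing on the three-torus. arXiv:2610.15717.
\bibitem[KS86]{KS86} A. Katok, J.-M. Strelcyn. \emph{Invariant Manifolds, Entropy and Billiards; Smooth Maps with Singularities}. Lecture Notes in Math. 1222, Springer, 1986.
\bibitem[LW95]{LW95} C. Liverani, M. Wojtkowski. Ergodicity in Hamiltonian systems. \emph{Dynamics Reported} 4 (1995).
\bibitem[MSW22]{MSW22} J. Myers Hill, R. Sturman, M. C. T. Wilson. Exponential mixing by orthogonal non-monotonic shears. arXiv:2112.05463.
\bibitem[MSW23]{MSW23} J. Myers Hill, R. Sturman, M. C. T. Wilson. Loss of exponential mixing in a non-monotonic toral map. arXiv:2303.08515.
\bibitem[Sz\'a17]{Sza17} D. Sz\'asz. Multidimensional hyperbolic billiards. arXiv:1701.02955.
\bibitem[Tsu00]{Tsu00} M. Tsujii. Piecewise expanding maps on the plane with singular ergodic properties. \emph{Ergodic Theory Dynam. Systems} 20 (2000).
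\bibitem[Tsu01]{Tsu01} M. Tsujii. Absolutely continuous invariant measures for expanding piecewise linear maps. \emph{Invent. Math.} 143 (2001).
\bibitem[You98]{You98} L.-S. Young. Statistical properties of dynamical systems with some hyperbolicity. \emph{Ann. of Math.} 147 (1998).
\end{thebibliography}

\end{document}
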